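\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Partial regularity without upper growth conditions]{Partial regularity for parabolic systems without upper growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35K40, 46E30}
\keywords{Parabolic systems, partial regularity, singular set, general growth}

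\begin{abstract}
We prove partial regularity for parabolic systems
$$u_t-\dive a(Du)=0$$
with no radial structure and no upper bound on $a$ or $Da$. If $Da(\xi)\ge\nu(1+|\xi|)^{p-2}$ with $p>\max\{1,n-2\}$, the periodic problem with smooth data has a unique energy solution, and its gradient is H\"older continuous off a closed set of codimension at least two in space-time. In dimensions two and three this covers every $p>1$. We also treat the Cauchy--Dirichlet problem for $p>n-1$, and local weak solutions whose growth is governed by an $N$-function without the $\Delta_2$-condition.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the regularity of solutions $u:\Omega_T\to\R^N$ to
\begin{equation}\label{P}
u_t-\dive a(Du)=0\quad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
when the monotone field $a:\R^{Nn}\to\R^{Nn}$ may grow arbitrarily fast. Here $n\ge2$, $N\ge1$, and $\Omega$ is either a bounded open subset of $\R^n$ or the torus $\T^n$. A model case is the gradient flow
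\begin{equation}\label{model}
u_t-\Delta u-\dive DW(Du)=0,
\end{equation}
where $W$ is any convex function of class $C^2$. We call a point \emph{regular} if $Du\in C^{\alpha,\alpha/2}_{loc}$ for all $\alpha\in(0,1)$ in a neighborhood of it. The remaining points form the relatively closed \emph{singular set} $\Sigma$. For smooth $a$, Schauder theory makes $u$ smooth off $\Sigma$.

The set $\Sigma$ can be nonempty even for stationary solutions with $a$ smooth and uniformly elliptic \cite{SY}, so the question is how large it can be. Partial regularity for parabolic systems goes back to Giaquinta and Giusti \cite{GG} and Giaquinta and Struwe \cite{GS}. Duzaar and Mingione \cite{DM} introduced the $\A$-caloric approximation method, which was then developed for $p$-growth in \cite{DMS,Sch,BDM}. Foss, Isernia, Leone and Verde \cite{FILV} obtained $|\Sigma|=0$ under Orlicz growth, and Ok, Scilla and Stroffolini \cite{OSS} included degenerate systems. In both papers $Da(\xi)$ is bounded above and below in terms of $\varphi''$, for a single doubling $N$-function $\varphi$. The approximation lemma of \cite{FILV} allows even super-exponential growth, but the regularity theorem does not, and it is natural to ask whether the upper bounds are needed at all.

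When the upper and lower growth differ, the known results restrict the gap between them. For minimizers of convex integrals with $(p,q)$-growth, Sch\"affner \cite{Scha} proved partial regularity for $q/p<1+2/(n-1)$; see \cite{GK} for quasiconvex integrals and \cite{BDMa} for higher integrability in the parabolic case. Regularity under exponential growth has been obtained for equations and for systems with Uhlenbeck structure \cite{Mar}. Without growth conditions there are existence results, such as \cite{KK,BHM}. We know of no partial regularity theorem for general systems \eqref{P} with faster than polynomial growth, nor for \eqref{model} with $W$ an arbitrary convex polynomial in dimension three.

Our first two theorems use only the following lower bound.

\begin{assumption}\label{ass}
The field $a$ is of class $C^1$, $a(0)=0$, and for some $\nu>0$ and $p>1$
$$Da(\xi)\eta\cdot\eta\ge\nu(1+|\xi|)^{p-2}|\eta|^2\quad\text{for all }\xi,\eta\in\R^{Nn}.$$
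\end{assumption}

If $\Omega\subset\R^n$, we fix lateral data $g\in C^2(\R^n,\R^N)$. If $\Omega=\T^n$, we put $g=0$ and $W^{1,p}_0=W^{1,p}$. An \emph{energy solution} with initial datum $u_0$ is a distributional solution $u\in C([0,T];L^2(\Omega))$ of \eqref{P} such that $u-g\in L^p(0,T;W^{1,p}_0(\Omega))$, $a(Du)\in L^1(\Omega_T)$, $u(0)=u_0$, and
\begin{equation}\label{EI}
\tfrac12\|u(t)-g\|_2^2+\int_0^t\!\!\int_\Omega a(Du)\cdot(Du-Dg)\,dz\le\tfrac12\|u_0-g\|_2^2\quad\text{for all }t\in[0,T].
\end{equation}

\begin{thm}\label{T1}
Let $\Omega=\T^n$ and let Assumption \ref{ass} hold with $p>\max\{1,n-2\}$. Suppose that $u_0\in C^2$, or that $a=DF$ and $u_0\in W^{1,2}$; when $a=DF$ and $p\ge2$, $u_0\in L^2$ suffices. Then there is a unique energy solution, and the Euclidean Hausdorff dimension of its singular set in space-time satisfies
$$\dim_{\mathcal H}\Sigma\le n-1 .$$
\end{thm}

In particular, the parabolic dimension of $\Sigma$ is at most $n$. For $n\le3$ the theorem applies to \eqref{model} with every convex $W\in C^2$ and every $u_0\in L^2$.

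\begin{thm}\label{T2}
Let $\Omega\subset\R^n$ be bounded and open, and let Assumption \ref{ass} hold with $p>n-1$. Suppose that $u_0=g$, or that $a=DF$ and $u_0\in L^2$. Then there are an energy solution $u$, a number $\gamma_0=\gamma_0(n,p)>0$ and a set $S\subset\Omega$ such that
$$\Sigma\subset S\times(0,T)\qquad\text{and}\qquad\mathcal H^{n-\gamma_0}(S)=0 .$$
If $a=DF$ and $p\ge2$, then $u$ is the $L^2$-gradient flow of $\int_\Omega F(Dv)\,dx$ on $g+W^{1,p}_0(\Omega)$.
\end{thm}

The third theorem is purely local. It removes from the partial regularity result of \cite{FILV} the doubling condition and all quantitative hypotheses on $Da$.

\begin{thm}\label{T3}
Let $\varphi$ be an $N$-function with $\varphi(t)/t^{\frac{2n}{n+2}}\to\infty$ as $t\to\infty$. Let $a$ be continuous and monotone, with
\begin{equation}\label{orl}
a(\xi)\cdot\xi\ge\varphi(|\xi|)-L,\qquad|a(\xi)|\le L\varphi'(L+L|\xi|).
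\end{equation}
Let $\mathcal U$ be an open set on which $a$ is $C^1$ and $Da$ is positive definite. Let $u\in L^\infty(0,T;L^2(\Omega))\cap L^1(0,T;W^{1,1}(\Omega))$ be a distributional solution of \eqref{P} with $a(Du)\cdot Du\in L^1(\Omega_T)$. Then $z_0$ is regular whenever, for some $A\in\mathcal U$,
\begin{equation}\label{crit}
\liminf_{r\to0}\fint_{Q_r(z_0)}(a(Du)-a(A))\cdot(Du-A)\,dz=0 .
\end{equation}
Almost every point at which $Du\in\mathcal U$ is regular. In particular $|\Sigma|=0$ if $\mathcal U=\R^{Nn}$.
\end{thm}

Examples are $a=D\exp P$ and $a=D\exp\exp P$, with $P\in C^2$ uniformly convex and $D^2P$ bounded. We do not know whether the exponents $n-2$ and $n-1$ above are optimal. Theorem \ref{T1} does fail for $p$ near $1$ when $n\ge5$ (Remark \ref{ex}).

Let us describe the proof. The usual scheme tests the system with $u$ minus an affine map. This produces the product of the flux $a(Du)$ with $u$, which is where growth conditions enter. We instead measure only the energy $Y$ carried by the set where $Du$ leaves a small ball. A nonlinear form of $\A$-caloric approximation gives a regular solution $w$ of \eqref{P} itself, with $u-w$ controlled by an almost linear power of $Y$, although the flux is merely integrable. Testing with $u-w$ then gives a \emph{superlinear} estimate for $Y$. As in De Giorgi's iteration, this tolerates constants that blow up like any power of the scale, and it forces $Y=0$. For the first two theorems we must also bound $u-w$ on hyperplanes uniformly in time. That bound comes from the time derivative of $Du$, which is controlled by the $L^2$-contraction property.

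Several ingredients have precedents. Calder\'on--Zygmund theory is used for approximation lemmas in \cite{DLSV,OSS}. Cut-off functions adapted to good slices come from Bella and Sch\"affner \cite{BS}, and weighted time-dependent means from \cite{GS}. Ellipticity near a single matrix appears in Anzellotti and Giaquinta \cite{AG}. Global difference quotient estimates in the periodic case are classical; see \cite{BHM} for a non-polynomial setting. Our $\e$-regularity theorem is similar in spirit to the small perturbation theorems for scalar equations \cite{Sav,Wang}, with monotonicity in place of the maximum principle.

Section \ref{S2} collects preliminaries. Section \ref{S3} contains the approximation theorem, Section \ref{S4} the Caccioppoli inequalities and Section \ref{S5} the decay estimates. The main theorems are proved in Section \ref{S6}.

\section{Notation and Preliminary Results}\label{S2}

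We work with the cubes $K_r(x_0)=x_0+(-r,r)^n$ and the cylinders $Q_r(z_0)=K_r(x_0)\times(t_0-r^2,t_0+r^2)$, omitting the center when it is the origin. Suprema are essential suprema, and $\phi_\varrho$ is an even standard mollifier in $x$. We write
$$\sigma=a(Du),\qquad\E(\xi,\zeta)=(a(\xi)-a(\zeta))\cdot(\xi-\zeta),\qquad p_*=\tfrac{2n}{n+2}.$$

\subsection{Monotone fields}
For monotone $a$ and $R\ge0$, the inequality $\E(\xi,Ra(\xi)/|a(\xi)|)\ge0$ gives
\begin{equation}\label{mono}
R|a(\xi)|\le a(\xi)\cdot\xi+(R+|\xi|)\sup_{|\zeta|\le R}|a(\zeta)| .
\end{equation}
We say that $a$ is \emph{normalized} if it is continuous and monotone, $a(0)=0$, and on a ball $\{|\xi|\le\delta_0\}$, $\delta_0\le1$, it is $C^1$ with
$$Da(\xi)\eta\cdot\eta\ge\lambda|\eta|^2,\qquad|Da(\xi)|\le\Lambda,\qquad|Da(\xi)-Da(0)|\le\omega(|\xi|).$$
Here $\lambda>0$, and $\omega$ is nondecreasing with $\omega(0+)=0$. We refer to $n,N,\delta_0,\lambda,\Lambda,\omega$ as the \emph{data}. To \emph{normalize at $A$} is to replace $a$ by $a(A+\cdot)-a(A)$ and $u$ by $u-Ax$. Given $\delta\in(0,\delta_0)$, we set
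$$b(\xi)=a(\xi)\cdot\xi\ \chi_{\{|\xi|>\delta\}} .$$

\begin{lem}\label{Lmono}
Let $a$ be normalized and $|\zeta|\le\delta/2$. With constants depending on $\delta$ and the data,
\begin{align*}
1+|\xi|+|a(\xi)|\le Cb(\xi)&\le C'\E(\xi,\zeta)&&\text{if }|\xi|>\delta,\\
|\xi-\zeta|^2+|a(\xi)-a(\zeta)|^2&\le C\E(\xi,\zeta)&&\text{if }|\xi|\le\delta .
\end{align*}
In particular $|\xi|+|a(\xi)|\le C\big((a(\xi)\cdot\xi)^{1/2}+a(\xi)\cdot\xi\big)$ for all $\xi$.
\end{lem}
\begin{proof}
The second line follows from the bounds on $Da$. Let $|\xi|>\delta$ and $\xi'=\zeta+\frac\delta2\frac{\xi-\zeta}{|\xi-\zeta|}$. Since $\xi-\xi'$ is a positive multiple of $\xi-\zeta$,
$$\E(\xi,\zeta)\ge(a(\xi')-a(\zeta))\cdot(\xi-\zeta)\ge\tfrac{\lambda\delta}2|\xi-\zeta|\ge c(1+|\xi|).$$
Next, $\E\big(\xi,\zeta+\frac\delta2\frac{a(\xi)}{|a(\xi)|}\big)\ge0$ yields $\frac\delta2|a(\xi)|\le\E(\xi,\zeta)+C(1+|\xi|)$. Thus $1+|\xi|+|a(\xi)|\le C\E(\xi,\zeta)$. The choice $\zeta=0$ gives the first inequality. The second follows from $a(\xi)\cdot\xi=\E(\xi,\zeta)+a(\xi)\cdot\zeta+a(\zeta)\cdot(\xi-\zeta)$.
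\end{proof}

\subsection{The local energy identity}
A distributional solution $u\in L^\infty_tL^2_x\cap L^1_tW^{1,1}_x$ (locally) is called \emph{admissible} if $|\sigma|(1+|u|+|Du|)\in L^1_{loc}$ and
\begin{equation}\label{adm}
\partial_t\tfrac12|u|^2-\dive(\sigma^Tu)+\sigma\cdot Du=0
\end{equation}
in distributions. This class is invariant under the scaling $u\mapsto r^{-1}u(x_0+rx,t_0+r^2t)$.

\begin{lem}\label{Lid}
Let $u$ be admissible and let $\eta(x)\not\equiv0$ be Lipschitz with compact support. Then
\begin{equation}\label{id}
\frac12\frac d{dt}\int\eta^2|v|^2dx+\int\eta^2\,\tau\cdot Dv\,dx=-2\int\eta\,\tau\cdot(v\otimes D\eta)\,dx
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $v=u-w$ and $\tau=\sigma-a(Dw)$, where $w$ solves \eqref{P} and $w$, $Dw$ are bounded;
\item[(b)] $v=u-\bar u(t)$ and $\tau=\sigma$, where $\bar u(t)=\int\eta^2u\,dx\big/\!\int\eta^2dx$.
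\end{enumerate}
Normalization preserves admissibility.
\end{lem}
\begin{proof}
Mollifying both systems in space-time gives
$$\partial_t(u\cdot w)=\dive(\sigma^Tw+a(Dw)^Tu)-\sigma\cdot Dw-a(Dw)\cdot Du,$$
since in each product one factor converges in $L^1_{loc}$ and the other boundedly almost everywhere. Likewise $w$ satisfies \eqref{adm}. Hence \eqref{adm} holds for the pair $(v,\tau)$. This gives (a), and with $w=Ax$ the last claim. For (b), subtract from the identity for $u$ the relation $\frac12\frac d{dt}|\bar u|^2\int\eta^2dx=-2\int\eta\,\sigma\cdot(\bar u\otimes D\eta)\,dx$.
\end{proof}

\subsection{$N$-functions}
The following Poincar\'e inequalities need no doubling condition.

\begin{lem}\label{LP}
Let $\varphi$ be an $N$-function, $K$ a cube and $f\in W^{1,1}(K)$.
\begin{enumerate}
\item[(a)] If $\bar f$ is the mean of $f$ with respect to a bounded probability density on $K$, then $\int_K\varphi(|f-\bar f|/C)\le\int_K\varphi(|Df|)$.
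\item[(b)] If $0<|\{f\ne0\}|\le|K|/2$, then $\int_K\varphi\big(|f|/(C|\{f\ne0\}|^{1/n})\big)\le\int_K\varphi(|Df|)$.
\end{enumerate}
The constant depends only on $K$ and, in {\rm(a)}, on the bound for the density.
\end{lem}
\begin{proof}
We have $\int_K|f(x)-f(y)|\,dy\le C\int_K|Df(y)||x-y|^{1-n}dy$, as in \cite[Lemma 7.16]{GT}. The right side therefore bounds a multiple of $|f(x)-\bar f|$ in (a), and of $|f(x)|$ in (b). Moreover $\int_E|x-y|^{1-n}dy\le C|E|^{1/n}$. Apply Jensen's inequality and Fubini's theorem on $E\times E$, with $E=K$ in (a) and $E=\{f\ne0\}$ in (b), noting that $Df=0$ a.e.\ on $\{f=0\}$.
\end{proof}

\begin{lem}\label{LG}
Under the hypotheses of Theorem \ref{T3}, $u$ is admissible and, after enlarging $L$,
\begin{equation}\label{G}
\varphi(|\xi|/L)+R|a(\xi)|\le L\big(1+|a(\xi)\cdot\xi|+\varphi(LR)\big)\quad\text{for all }\xi\in\R^{Nn},\ R\ge0 .
\end{equation}
Up to a further change of $L$, this property persists under normalization at any $A\in\mathcal U$.
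\end{lem}
\begin{proof}
Inequality \eqref{G} follows from \eqref{orl}, \eqref{mono} and $\varphi'(s)t\le\varphi(t)+\varphi(2s)$. If $\tilde a$ is the normalized field, Lemma \ref{Lmono} gives $|a(A+\xi)\cdot(A+\xi)|\le C(1+\tilde a(\xi)\cdot\xi)$. Together with the convexity of $\varphi$, this proves the last claim.

Fix a small cylinder. By \eqref{G} and Lemma \ref{LP}(a), the function $f=1+|\sigma\cdot Du|+\varphi(c|u|)+\varphi(c|Du|)$ is integrable there for some $c>0$. Let the index $\e$ denote space-time mollification. From \eqref{G} we get $R|\sigma_\e|\le Lf_\e+L\varphi(LR)$ for every $R\ge0$. Choose in turn $R=1$, $R=c|u_\e|/L$ and $R=c|Du_\e|/L$. Jensen's inequality gives $|\sigma_\e|(1+|u_\e|+|Du_\e|)\le Cf_\e$. Since $f_\e\to f$ in $L^1_{loc}$, we may pass to the limit in the identity \eqref{adm} for $(u_\e,\sigma_\e)$.
\end{proof}

\subsection{Good slices}
Fix $q>n-1$ and define
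$$\frac1{q_0}=\frac1n\Big(1+\frac{n-1}q\Big),\qquad m_0=\frac{nq}{n-1}.$$
Then $1<q_0<n$, and $m_0>n$ is the Sobolev conjugate of $q_0$. With $P_i(y)=K_r\cap\{x_i=y\}$, we introduce the scale-invariant mixed norm
$$[f]_{Q_r}=\sum_{i=1}^n\fint_{-r}^r\ \sup_{|t|<r^2}\Big(\fint_{P_i(y)}|f(\cdot,t)|^q\Big)^{1/q}dy,$$
and similarly for other centers. Since $1+(n-1)/q<2$,
\begin{equation}\label{sub}
[f]_{Q_r(z)}\le(R/r)^2[f]_{Q_R}\quad\text{whenever }Q_r(z)\subset Q_R .
\end{equation}

\begin{lem}\label{Lslice}
Let $0<\rho<r$ and $[Dv]_{Q_r}\le H$. Then
\begin{equation}\label{bulk}
\sup_{|t|<r^2}\|Dv(t)\|_{L^{q_0}(K_r)}\le CH .
\end{equation}
Moreover there is a Lipschitz function $\eta:\R^n\to[0,1]$, determined by $Dv$, with $\eta=1$ on $K_\rho$, $\eta=0$ off $K_r$ and $|D\eta|\le C$, such that for a.e.\ $|t|<r^2$
\begin{equation}\label{slice}
\sup_{\{D\eta\ne0\}}|v(t)|\le C\big(H^{1-\gamma}\|v(t)\|_{L^1(K_r)}^\gamma+\|v(t)\|_{L^1(K_r)}\big).
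\end{equation}
Here $\gamma=\gamma(n,q)\in(0,1)$, and $C$ depends also on $\rho$ and $r$.
\end{lem}
\begin{proof}
Apply H\"older's inequality for iterated norms to $|f|=\prod_{i=1}^n|f|^{1/n}$. In the $i$-th factor, Minkowski's inequality moves the $L^1$-norm in $x_i$ to the outside. This gives
$$\|f\|_{L^{q_0}(K_r)}\le\prod_{i=1}^n\Big(\int_{-r}^r\|f\|_{L^q(P_i(y))}\,dy\Big)^{1/n},$$
and \eqref{bulk} follows.

For $C$ large, the set $E_i^\pm$ of those $y\in(\rho,r)$ with $\sup_t\|Dv(t)\|_{L^q(P_i(\pm y))}\le CH$ has measure at least $(r-\rho)/2$. Put $\eta_i(\pm y)=|E_i^\pm\cap(y,\infty)|/|E_i^\pm|$ for $y\ge0$, and $\eta=\prod_i\eta_i(x_i)$. Up to a null set, $\{D\eta\ne0\}$ is covered by the slices $P=P_i(\pm y)$ with $y\in E_i^\pm$. For $\varrho,\varrho'\in(0,1]$, Morrey's inequality on $P$ and the fundamental theorem of calculus across $P$ give
$$\|v\|_{L^\infty(P)}\le C\big(\varrho^{1-\frac{n-1}q}H+\varrho^{1-n}\|v\|_{L^1(P)}\big),\qquad
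\|v\|_{L^1(P)}\le C\big((\varrho')^{1-\frac1{q_0}}H+(\varrho')^{-1}\|v\|_{L^1(K_r)}\big).$$
Take $\varrho'$ to be a large power of $\varrho$ and optimize in $\varrho$ to obtain \eqref{slice}.
\end{proof}

\subsection{Linear systems}
Let $a$ be normalized, $\A=Da(0)$ and $\cL=\partial_t-\dive\A D$. The fundamental matrix $\Gamma$ of $\cL$ satisfies $|D^i\Gamma(x,t)|\le C_it^{-(n+i)/2}e^{-c|x|^2/t}$ for $t>0$ \cite{Eid}. For $G\in L^1(Q_1)$, extended by zero, the function $\cS G=\sum_i\partial_i\Gamma*G_i$ solves $\cL\cS G=\dive G$. Young's convolution inequality gives
\begin{align}
\|\cS G\|_{L^k(Q_1)}&\le C\|G\|_1&&\text{for }1\le k<\tfrac{n+2}{n+1},\label{S1e}\\
\int_{-1}^1\|\cS G(t)\|_{L^k(K_1)}\,dt&\le C\|G\|_1&&\text{for }1\le k<\tfrac n{n-1},\label{S2e}\\
\sup|\phi_\varrho*\cS G|&\le C\varrho^{-n-1}\|G\|_1 .\label{S3e}
\end{align}
The operator $D\cS$ is a parabolic Calder\'on--Zygmund operator. It is thus bounded on $L^m$ for $1<m<\infty$ and of weak type $(1,1)$ \cite{FR}. If $m>n+2$ and $\beta=1-\frac{n+2}m$, then $\cS$ maps $L^m(Q_1)$ into $C^{\beta,\beta/2}(Q_1)$. Finally, $\A$-caloric maps, that is, solutions of $\cL h=0$, are smooth, with all derivatives locally bounded by the $L^1$-norm. The constants depend only on $n,N,\lambda,\Lambda$ and the exponents.

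We need the following standard perturbation result.

\begin{lem}\label{Lpert}
For $m>n+2$ there is $\omega_m>0$ with the following property. Suppose that $\cR$ has Lipschitz constant at most $\omega_m$, that $w,Dw\in L^m_{loc}(Q_1)$, and that $\cL w=\dive\cR(Dw)$ in $Q_1$. Then, for every affine $\ell(x)$ and $0<\theta\le1/2$,
$$\|w-\ell\|_{L^\infty(Q_{7/8})}+\|Dw-D\ell\|_{C^{\beta,\beta/2}(Q_{7/8})}+\theta^{-1-\beta}\sup_{Q_\theta}|w-w(0)-Dw(0)x|\le C\|w-\ell\|_{L^1(Q_1)}.$$
\end{lem}
\begin{proof}
Let $f,Df\in L^m_{loc}$ and $\cL f=\dive\Phi$ with $|\Phi|\le\omega_m|Df|$. On each $Q_\rho(z)$, split $f$ into $\cS(\Phi\chi_{Q_\rho(z)})$ and an $\A$-caloric map. With $i=m(n+3)-n-2$, this gives
$$\int_{Q_{\rho/2}(z)}|Df|^m\le C\omega_m^m\int_{Q_\rho(z)}|Df|^m+C\rho^{-i}\|f\|^m_{L^1(Q_\rho(z))}.$$
Fix $r<1$, and let $M<\infty$ be the supremum of $\rho^i\int_{Q_\rho(z)}|Df|^m$ over all $Q_{4\rho}(z)\subset Q_r$. Covering $Q_\rho(z)$ by cylinders of radius $\rho/8$ gives $M\le C\omega_m^mM+C\|f\|^m_{L^1(Q_r)}$. For $\omega_m$ small, $\|f\|_{L^1(Q_r)}$ therefore controls $Df$ locally in $L^m$. By the same splitting, it controls $f$ locally in $C^{\beta,\beta/2}$.

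Apply this to $f=w-\ell$, and then to its spatial difference quotients. This bounds the first two terms. Now test the system with $\phi_\theta$. The mean of $w-Dw(0)x$ against $\phi_\theta$ has time derivative at most $C\theta^{\beta-1}\|w-\ell\|_{L^1(Q_1)}$ for $|t|<\theta^2$. This bounds the third term.
\end{proof}

\begin{remark}\label{Rreg}
Suppose that $u$ solves \eqref{P} and that $Du$ is continuous on an open set, with values in an open set where $a$ is $C^1$ and $Da$ is positive definite. Normalizing at $Du(z)$, we can apply Lemma \ref{Lpert} near each point $z$ with any $m$. Hence all these points are regular.
\end{remark}

\section{Nonlinear $\A$-caloric approximation}\label{S3}

We now fix the parameters. Let $k=\frac{n+3}{n+2}$. Choose $k_1$ with $\frac{m_0}{m_0-1}<k_1<\frac n{n-1}$, and define $\vartheta$ by
$$\frac12=\frac\vartheta{k_1}+\frac{1-\vartheta}{m_0}.$$
Since $k_1<2<m_0$ and $1/k_1+1/m_0<1$, we have $\frac12<\vartheta<1$. Fix
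\begin{equation}\label{s}
1<s<\min\{k,2\vartheta\},\qquad m=2(n+2),
\end{equation}
so that $\beta=1/2$. Finally, fix $\delta\in(0,\delta_0)$ so small that $\omega(\delta)\le\omega_m$ and $\omega(\delta)\|D\cS\|_{L^s\to L^s}\le1/2$.

In Sections \ref{S3}--\ref{S5} constants depend only on $q$ and the data. When \eqref{G} is assumed, we take $q=n$ and let them depend also on $L$ and $\varphi$.

Let $\pi$ be the nearest point projection onto $\{|\xi|\le\delta\}$, and set $\cR(\xi)=a(\pi\xi)-\A\pi\xi$. Then
\begin{equation}\label{R}
|\cR(\xi)-\cR(\zeta)|\le\omega(\delta)\min\{|\xi-\zeta|,2\},\qquad a(\xi)=\A\xi+\cR(\xi)\quad\text{for }|\xi|\le\delta .
\end{equation}
The point of the next theorem is that the error does not involve the oscillation of $Du$ inside the ball $\{|\xi|\le\delta\}$.

\begin{thm}\label{Tapp}
Let $a$ be normalized and let $u$, with $u,Du\in L^1(Q_1)$, solve \eqref{P} in $Q_1$. Suppose that
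$$Y:=\int_{Q_1}b(Du)\,dz\le1 .$$
Then there is a solution $w$ of $\cL w=\dive\cR(Dw)$ in $Q_1$, with $w,Dw\in L^m_{loc}(Q_1)$, such that
$$u-w=\cS G,\qquad\|G\|_{L^1(Q_1)}\le CY^{1/s}.$$
\end{thm}
\begin{proof}
Put $G_0=a(Du)-\A Du-\cR(Du)$. By \eqref{R} and Lemma \ref{Lmono}, $|G_0|\le Cb(Du)$. The map
$$h=u-\cS G_0-\cS\cR(Du)$$
is $\A$-caloric in $Q_1$. As $\cR$ is bounded, it follows that $D\cS G_0\in L^1_{loc}(Q_1)$. Apply the weak $(1,1)$ estimate to space-time mollifications of $G_0$ and pass to the limit almost everywhere. We obtain $|Q_1\cap\{|D\cS G_0|>\mu\}|\le CY/\mu$ for all $\mu>0$. Since $s>1$,
\begin{equation}\label{weak}
\int_{Q_1}\min\{|D\cS G_0|,2\}^s\,dz\le CY .
\end{equation}
By the choice of $\delta$, the map $\Phi\mapsto\cR(Dh+D\cS\Phi)$ is a contraction of $L^s(Q_1)$. Its fixed point $\Phi$ is bounded. Thus $w=h+\cS\Phi$ has the stated integrability and solves $\cL w=\dive\cR(Dw)$.

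With $G_1=\cR(Du)-\cR(Dw)$ we have $u-w=\cS(G_0+G_1)$, so \eqref{R} gives
$$|G_1|\le\omega(\delta)\big(\min\{|D\cS G_0|,2\}+|D\cS G_1|\big).$$
Take $L^s$-norms, absorb the last term and use \eqref{weak}. This gives $\|G_1\|_s\le CY^{1/s}$, and we set $G=G_0+G_1$.
\end{proof}

\section{Caccioppoli inequalities}\label{S4}

\begin{thm}\label{Tcacc}
Let $a$ be normalized and $u$ admissible near $\overline{Q_1}$. Let $Y\le1$ and $w$ be as in Theorem \ref{Tapp}, and assume that $|Dw|\le\delta/2$ in $Q_{7/8}$. There is $\kappa=\kappa(n,q)>0$ such that the following hold.
\begin{enumerate}
\item[(I)] If $[Du]_{Q_1}\le H$ with $H\ge1$, then $\displaystyle\int_{Q_{1/4}}b(Du)\,dz\le CHY^{1+\kappa}$.
\item[(II)] If \eqref{G} holds and $\varphi(t)/t^{p_*}\to\infty$, then $\displaystyle\int_{Q_{1/4}}b(Du)\,dz\le\e Y+C_\e Y^{1+\kappa}$ for every $\e>0$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $Y>0$. By \eqref{R}, $w$ solves \eqref{P} in $Q_{7/8}$, so Lemma \ref{Lid}(a) applies to $v=u-w$. Let $\mathbb Y=Q_{1/2}\cap\{|Du|>\delta\}$. On this set $1\le C|\sigma|\le C'b(Du)$, by Lemma \ref{Lmono}.

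Let $\eta$ be a cut-off function between $K_{1/4}$ and $K_{1/2}$ with $|D\eta|\le C$. Integrate \eqref{id} from $t_1\in J=(-\frac14,-\frac1{16})$ to $\frac1{16}$. Off $\mathbb Y$ we have $|\tau|^2\le C\tau\cdot Dv$, so Young's inequality applies there. Lemma \ref{Lmono} then gives, for a.e.\ $t_1\in J$,
\begin{equation}\label{basic}
\int_{Q_{1/4}}b(Du)\le C\int_{K_{1/2}}|v(t_1)|^2+C\int_{Q_{1/2}}|v|^2|D\eta|^2+C\int_{\mathbb Y}|\sigma||v||D\eta| .
\end{equation}
From \eqref{S1e} we also have
\begin{equation}\label{vk}
\int_{Q_1}|v|^k\,dz\le CY^{k/s}.
\end{equation}

\emph{Proof of} (I). We have $[Dv]_{Q_{3/4}}\le CH$. By \eqref{bulk} and \eqref{S3e}, for $\varrho<1/4$ and a.e.\ $|t|<1/4$,
$$\|v(t)\|_{L^1(K_{1/2})}\le\|v-\phi_\varrho*v\|_{L^1(K_{1/2})}+\|\phi_\varrho*v\|_{L^1(K_{1/2})}\le C\big(\varrho H+\varrho^{-n-1}Y^{1/s}\big).$$
With $\varrho=\frac15Y^{1/(s(n+2))}$, the right side is at most $CHY^{1/(s(n+2))}$. Let $\eta$ be the cut-off function of Lemma \ref{Lslice}. Then $|v|\le CHY^{\kappa_1}$ on $Q_{1/2}\cap\{D\eta\ne0\}$, where $\kappa_1=\gamma/(s(n+2))$. So the last two terms of \eqref{basic} are at most $CHY^{k/s}$ and $CHY^{1+\kappa_1}$ respectively.

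By \eqref{S2e} we can choose $t_1\in J$ with $\|v(t_1)\|_{L^{k_1}(K_{1/2})}\le CY^{1/s}$. Sobolev's inequality and \eqref{bulk} give $\|v(t_1)\|_{L^{m_0}(K_{1/2})}\le CH$. By interpolation, the first term on the right of \eqref{basic} is at most $CHY^{2\vartheta/s}$. In view of \eqref{s}, all three exponents of $Y$ exceed $1$.

\emph{Proof of} (II). Condition \eqref{G}, convexity and $\varphi(t)/t^{p_*}\to\infty$ give, in $Q_{7/8}$,
\begin{equation}\label{Dv}
\varphi\big(|Dv|/(2L)\big)\le C(1+b(Du)),\qquad|Dv|^{p_*}\le\e\,b(Du)+C_\e .
\end{equation}
We first claim that
\begin{equation}\label{supL2}
\sup_{|t|<1/4}\int_{K_{1/2}}|v(t)|^2dx\le C .
\end{equation}
The mean $\bar v(t)=(\phi_{1/2}*v)(0,t)$ is bounded, by \eqref{S3e}. Hence \eqref{Dv} and the embedding $W^{1,p_*}\subset L^2$ show that $\|v(t_2)\|_{L^2(K_{3/4})}\le C$ for a set of times $t_2\in(-\frac9{16},-\frac14)$ of positive measure. Next use \eqref{G} with $R=c|v-\bar v|$ for a small $c>0$. By Lemma \ref{LP}(a) and \eqref{Dv}, we get $\int_{Q_{3/4}}(1+|\sigma|)|v|\le C$. Since $\tau\cdot Dv\ge0$, integrating \eqref{id} from $t_2$, with a cut-off between $K_{1/2}$ and $K_{3/4}$, proves \eqref{supL2}.

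Now let $\e\in(0,1)$ and $f=(|v|-M)_+$ in $Q_{1/2}$. By \eqref{supL2}, $|\{f(t)>0\}|\le C/M^2$ for a.e.\ $t$. Lemma \ref{LP}(b) thus allows us to fix $M=M(\e)\ge1$ such that this measure is at most $|K_{1/2}|/2$ and
$$\int_{K_{1/2}}\varphi(Lf/\e)\,dx\le\int_{K_{1/2}}\varphi\big(|Df|/(2L)\big)\,dx\quad\text{for a.e. }|t|<1/4.$$
Note that $|Df|\le|Dv|\chi_{\{f>0\}}$, and that $|\{f>0\}|\le CY^{k/s}$ by \eqref{vk}. Applying \eqref{G} with $R=f/\e$, and then \eqref{Dv}, we find
$$\int_{\mathbb Y}|\sigma|f\le C\e\int_{\mathbb Y}\big(b(Du)+\varphi(Lf/\e)\big)\le C\e Y+CY^{k/s}.$$
With $R=M/\e$, condition \eqref{G} gives $|\sigma|\le C\e\,b(Du)/M+C_\e$ on $\mathbb Y$. As $|\mathbb Y|\le CY$, H\"older's inequality and \eqref{vk} yield
$$\int_{\mathbb Y}|\sigma|\min\{|v|,M\}\le C\e Y+C_\e Y^{1-\frac1k+\frac1s}.$$
Finally, \eqref{supL2} and Sobolev's inequality give $\int f^2dx\le C\|f(t)\|_2^{p_*}\le C\int|Df|^{p_*}dx$ for a.e.\ $t$. Hence, by \eqref{Dv},
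$$\int_{Q_{1/2}}|v|^2\le2M^{2-k}\int_{Q_{1/2}}|v|^k+2\int_{Q_{1/2}}f^2\le C\e Y+C_\e Y^{k/s}.$$
Average \eqref{basic} over $t_1\in J$ and insert the last three estimates. Since $s<k$ and $\e$ is arbitrary, (II) follows.
\end{proof}

\section{Decay Estimates}\label{S5}

\begin{thm}[$\e$-regularity]\label{Teps}
Let $a$ be normalized and $u$ admissible near $\overline{Q_2}$. Assume either that $[Du]_{Q_2}\le1$, or that \eqref{G} holds and $\varphi(t)/t^{p_*}\to\infty$. There is $\e_0>0$ such that, if
$$\int_{Q_2}a(Du)\cdot Du\,dz\le\e_0,$$
then $|Du|\le\delta$ in $Q_1$ and $\|Du\|_{C^{1/2,1/4}(Q_{7/8})}\le C$.
\end{thm}
\begin{proof}
Use Poincar\'e's inequality on time slices, and the system to control a weighted spatial mean of $u$. After subtracting a constant, Lemma \ref{Lmono} gives
$$\|u\|_{L^1(Q_2)}\le C\int_{Q_2}(|Du|+|\sigma|)\,dz\le C\e_0^{1/2}.$$
Fix $z_0\in Q_1$. For $\theta\le1/4$ to be chosen, put
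$$u_i(x,t)=\theta^{-i}u(x_0+\theta^ix,t_0+\theta^{2i}t),\qquad Y_i=\int_{Q_1}b(Du_i)\,dz .$$
We construct affine maps $\ell_i$, with $\ell_0=0$, such that
\begin{equation}\label{ind}
\|u_i-\ell_i\|_{L^1(Q_1)}\le\e_12^{-i},\qquad|D\ell_i|\le\tfrac\delta2(1-2^{-i}),\qquad Y_i\le\e_2\mu^i .
\end{equation}
Here $\mu=\min\{2^{-s},\theta^{2/\kappa}\}$, and the constants are chosen in the order $\e_1,\theta,\e_2,\e_0$. For $i=0$, \eqref{ind} holds if $\e_0$ is small.

Assume \eqref{ind} for some $i$, and let $w$ be given by Theorem \ref{Tapp} for $u_i$. By \eqref{S1e}, $\|u_i-w\|_1\le C\e_2^{1/s}2^{-i}$. Hence $\|w-\ell_i\|_1\le2\e_12^{-i}$ if $\e_2$ is small. Lemma \ref{Lpert} gives
$$|Dw-D\ell_i|\le C\e_12^{-i}\le\tfrac\delta42^{-i}\quad\text{in }Q_{7/8},$$
where the last inequality fixes $\e_1$. Thus $|Dw|\le\frac\delta2(1-2^{-i-1})$ in $Q_{7/8}$. For $\ell_{i+1}(x)=\theta^{-1}w(0)+Dw(0)x$, the same lemma gives
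$$\|u_{i+1}-\ell_{i+1}\|_{L^1(Q_1)}\le\big(C\theta^{1/2}\e_1+C\theta^{-n-3}\e_2^{1/s}\big)2^{-i}.$$
This is at most $\e_12^{-i-1}$ if first $\theta$ and then $\e_2$ are small.

It remains to estimate $Y_{i+1}\le\theta^{-n-2}\int_{Q_{1/4}}b(Du_i)$. Under the first hypothesis, \eqref{sub} gives $[Du_i]_{Q_1}\le4\theta^{-2i}$. Theorem \ref{Tcacc}(I) then yields
$$Y_{i+1}\le C\theta^{-n-2}\theta^{-2i}(\e_2\mu^i)^\kappa Y_i\le C\theta^{-n-2}\e_2^\kappa Y_i\le\mu Y_i$$
for $\e_2$ small. Under the second hypothesis we reach the same conclusion from Theorem \ref{Tcacc}(II) with $\e=\mu\theta^{n+2}/2$. This proves \eqref{ind}.

Hence $Y_i\to0$ for every $z_0\in Q_1$. By Lebesgue's differentiation theorem, $b(Du)=0$ a.e.\ in $Q_1$, that is, $|Du|\le\delta$. So $u$ is bounded and solves $\cL u=\dive\cR(Du)$ in $Q_1$, and Lemma \ref{Lpert} concludes the proof.
\end{proof}

The smallness of the energy involves the flux, over which we have no pointwise control. The next lemma derives it from information on $Du$ alone.

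\begin{lem}\label{Lhole}
Let $a$ be normalized and $u$ admissible near $\overline{Q_4}$, with $[Du]_{Q_4}\le\e\le1$. Then, for every integer $i\ge1$,
$$\int_{Q_2}\sigma\cdot Du\,dz\le C_i\Big(\e+\e^i\int_{Q_4}\sigma\cdot Du\,dz\Big).$$
\end{lem}
\begin{proof}
Let $2\le\rho<r\le4$ with $r-\rho=2/i$. Take $\eta$ from Lemma \ref{Lslice} and $v=u-\bar u(t)$ as in Lemma \ref{Lid}(b). By \eqref{bulk} and the Sobolev--Poincar\'e inequality, $\sup_t\|v(t)\|_{L^2(K_r)}\le C_i\e$. By \eqref{slice}, $|v|\le C_i\e$ on $\{D\eta\ne0\}$. So \eqref{id} and Lemma \ref{Lmono} give
$$\int_{Q_\rho}\sigma\cdot Du\le C_i\e^2+C_i\e\int_{Q_r}|\sigma|\le C_i\e\Big(1+\int_{Q_r}\sigma\cdot Du\Big).$$
Iterate this inequality $i$ times.
\end{proof}

\begin{cor}\label{Clim}
Let $a$ satisfy Assumption \ref{ass}, and let $a_j\to a$ in $C^1_{loc}$ be monotone fields with $a_j(0)=0$. In a neighborhood of $z_0$, let $u$ solve \eqref{P} and let $u_j$ be admissible solutions for $a_j$, with $Du_j\to Du$ a.e.\ and $\int a_j(Du_j)\cdot Du_j\,dz$ bounded. Suppose that for some $A\in\R^{Nn}$, $\gamma>0$ and all small $r$
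$$\limsup_{j\to\infty}\,[Du_j-A]_{Q_r(z_0)}\le Cr^\gamma .$$
Then $z_0$ is a regular point of $u$.
\end{cor}
\begin{proof}
Normalize at $A$. For large $j$ the fields $a_j$ have common data, and the energies stay bounded by Lemma \ref{Lmono}. Rescale $Q_r(z_0)$ to $Q_4$; the energy in $Q_4$ is then at most $Cr^{-n-2}$. Apply Lemma \ref{Lhole} with $i\gamma>n+2$. For a fixed small $r$ and all large $j$, the first set of hypotheses of Theorem \ref{Teps} is satisfied. Thus $Du_j$ is uniformly H\"older continuous near $z_0$. The same holds for $Du$, and Remark \ref{Rreg} applies.
\end{proof}

\section{Partial regularity}\label{S6}

\subsection{Local solutions}
\begin{proof}[Proof of Theorem \ref{T3}]
Assume \eqref{crit} and normalize at $A$. By Lemma \ref{LG}, a suitable rescaling of $u$ at $z_0$ satisfies the second set of hypotheses of Theorem \ref{Teps}. So $z_0$ is regular, by Remark \ref{Rreg}. Expanding the product in \eqref{crit}, we see that it holds with $A=Du(z_0)$ at almost every common Lebesgue point of $Du$, $\sigma$ and $\sigma\cdot Du$.
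\end{proof}

\subsection{The approximating problems}\label{Sapp}
We now work under the hypotheses of Theorem \ref{T1} or Theorem \ref{T2}. Set
$$a_*(\xi)=(1+|\xi|^2)^{\frac{p-2}2}\xi,\qquad V(\xi)=(1+|\xi|^2)^{\frac{p-2}4}\xi .$$
The map $V$ is a homeomorphism of $\R^{Nn}$, and it is well known that
\begin{equation}\label{V}
|V(\xi)-V(\zeta)|^2\sim(1+|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2\sim(a_*(\xi)-a_*(\zeta))\cdot(\xi-\zeta).
\end{equation}
Choose $\nu_0>0$ so that $d=a-\nu_0a_*$ is monotone. Its Yosida approximations $d_j=d\circ(I+d/j)^{-1}$ are monotone, Lipschitz and $C^1$, and they converge to $d$ in $C^1_{loc}$. They are gradients if $d$ is. The fields
$$a_j(\xi)=d_j(\xi)+\nu_0a_*(\xi)+\xi/j$$
have standard growth with exponent $\max\{2,p\}$. The corresponding problems therefore have unique solutions $u_j$ on $\Omega\times(0,\infty)$, given by contraction semigroups in $L^2$ \cite{Lions,Bre}. These solutions are admissible and satisfy \eqref{EI} with equality. Differences of such solutions satisfy the usual local and global energy identities. We write $\sigma_j=a_j(Du_j)$ and $U_j=V(Du_j)$.

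By \eqref{mono}, for each $R$ and uniformly in $j$,
\begin{equation}\label{equi}
R|\sigma_j|\le\sigma_j\cdot Du_j+C_R(1+|Du_j|).
\end{equation}
Together with the energy identity, this gives for every $T$
\begin{equation}\label{en}
\sup_{t\le T}\|u_j(t)\|_2^2+\int_{\Omega_T}\big(\sigma_j\cdot Du_j+|\sigma_j|+|Du_j|^p+|U_j|^2\big)\,dz\le C .
\end{equation}

Fix $t_1>0$. Below, constants may depend on $t_1$ and $T$ but not on $j$. We use \cite[Th\'eor\`emes 3.1 and 3.2]{Bre}. If $u_0\in C^2(\T^n)$ or $u_0=g$, then $\|\partial_tu_j(t)\|_2\le\|\dive a_j(Du_0)\|_2$. If $a=DF$, then $\|\partial_tu_j(t)\|_2\le\|\dive a_j(Dg)\|_2+\|u_0-g\|_2/t$. In both cases $\|\partial_tu_j(t)\|_2\le C$ for $t\ge t_1$. Comparing $u_j$ with its time translates and using \eqref{V}, we find
$$\int_{t_1}^\infty\!\!\int_\Omega|U_j(x,t+h)-U_j(x,t)|^2dz\le C\|u_j(t_1+h)-u_j(t_1)\|_2^2\le Ch^2 .$$
Hence
\begin{equation}\label{Ut}
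\int_{t_1}^T\!\!\int_\Omega|\partial_tU_j|^2dz\le C .
\end{equation}

\begin{lem}\label{Lx}
\begin{enumerate}
\item[(a)] In the setting of Theorem \ref{T1}, $U_j$ is bounded in $W^{1,2}(\T^n\times(t_1,T))$.
\item[(b)] In the setting of Theorem \ref{T2}, there is $\gamma_1=\gamma_1(n,p)\in(0,1]$ such that, for $\Omega'\Subset\Omega$ and small $y\in\R^n$,
$$\int_{t_1}^T\!\!\int_{\Omega'}|U_j(x+y,t)-U_j(x,t)|^2dz\le C|y|^{\gamma_1}.$$
\end{enumerate}
\end{lem}
\begin{proof}
(a) Comparison with spatial translates shows that $\|Du_j(t)\|_2$ is nonincreasing, and that $\int_{t_1}^T\int|DU_j|^2\le C\|Du_j(t_1)\|_2^2$. The right side is bounded if $u_0\in W^{1,2}$. It is also bounded if $p\ge2$, by \eqref{en}. Combine this with \eqref{Ut}.

(b) Take $q=p$. By \eqref{en}, \eqref{Ut} and the one-dimensional Sobolev embedding, $\int_\Omega\sup_{t_1<t<T}|Du_j|^pdx\le C$, for any $0<t_1<T$. So $[Du_j]$ is bounded on each cylinder compactly contained in $\Omega\times(0,\infty)$.

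Fix such a cylinder $Q_{2r}(z)$, and let $v=u_j(\cdot+y)-u_j$ with $|y|<r$. On $Q_r(z)$ we have $[Dv]\le C$. By \eqref{bulk}, also $\sup_t\|v(t)\|_1\le C|y|$ and $\sup_t\|v(t)\|_{m_0}\le C$ there. Let $\eta$ be given by Lemma \ref{Lslice} with $\rho=r/2$. Interpolation and \eqref{slice} give
$$\sup_t\|v(t)\|_2^2+\sup_{\{D\eta\ne0\}}|v|\le C|y|^{\gamma_1}.$$
Use \eqref{id} with $\tau=\sigma_j(\cdot+y)-\sigma_j$, which is bounded in $L^1$. By \eqref{V}, the claim holds on $Q_{r/2}(z)$. A covering argument finishes the proof.
\end{proof}

In both settings, $U_j$ is therefore precompact in $L^2_{loc}(\Omega\times(0,\infty))$. We pass to a subsequence along which $u_j\rightharpoonup u$, $Du_j\to Du$ a.e., and $U_j\to U=V(Du)$ in $L^2_{loc}$. By \eqref{equi} and \eqref{en} the fluxes $\sigma_j$ are equi-integrable, so $\sigma_j\to a(Du)$ in $L^1(\Omega_T)$. Hence $u$ solves \eqref{P}, $u_j(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, and $u$ is weakly continuous with $u(0)=u_0$. Fatou's lemma gives \eqref{EI}, which implies strong continuity at $t=0$. For $t>0$, $u$ is locally Lipschitz with values in $L^2$. Thus $u$ is an energy solution.

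To use Corollary \ref{Clim}, we restate its hypothesis in terms of $U_j$. By \eqref{V}, for $0<\e\le1$,
$$|\xi-A|\le C_A\big(\e+\e^{-1}|V(\xi)-V(A)|^{2/p}\big).$$
Hence $[Du_j-A]_{Q_r(z_0)}\le C_A(\e+\e^{-1}\Theta_j(r)^{1/p})$, where, in coordinates centered at $z_0$,
$$\Theta_j(r)=\sum_{i=1}^n\fint_{-r}^r\ \sup_{|t|<r^2}\Big(\fint_{P_i(y)}|U_j-V(A)|^{2q/p}\Big)^{p/q}dy .$$
Choosing $\e=r^{\gamma/(2p)}$, we conclude that $z_0$ is regular as soon as, for some $q>n-1$, $A\in\R^{Nn}$ and $\gamma>0$,
\begin{equation}\label{Theta}
\limsup_{j\to\infty}\Theta_j(r)\le Cr^\gamma\quad\text{for all small }r .
\end{equation}

\subsection{The periodic problem}
\begin{proof}[Proof of Theorem \ref{T1}]
We begin with uniqueness. Let $u,\tilde u$ be energy solutions with fluxes $\sigma,\tilde\sigma$, and put $\psi=\phi_\varrho*\phi_\varrho$. By monotonicity,
\begin{align*}
\frac d{dt}\int(\phi_\varrho*u)\cdot(\phi_\varrho*\tilde u)\,dx&=-\iint\psi(x-y)\big(\sigma(x)\cdot D\tilde u(y)+\tilde\sigma(y)\cdot Du(x)\big)\,dx\,dy\\
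&\ge-\int(\sigma\cdot Du+\tilde\sigma\cdot D\tilde u)\,dx .
\end{align*}
Integrate in time, let $\varrho\to0$, and subtract the result from the sum of the two inequalities \eqref{EI}. We obtain $\|u(t)-\tilde u(t)\|_2\le\|u(0)-\tilde u(0)\|_2$.

For the regularity, let $q=p\frac{n-1}{n-2}$ if $n\ge3$, and $q=p$ if $n=2$. The hypothesis on $p$ says exactly that $q>n-1$. Write $\nabla$ for the space-time gradient, and let $\mathbb K_r=K_r(x_0)\times(t_0-r,t_0+r)$. This Euclidean cube contains $Q_r(z_0)$ for $r\le1$. Each section $\mathbb K_r\cap\{x_i=y\}$ is an $n$-dimensional cube. On it, $W^{1,2}$-functions have traces in $L^{2q/p}$ on every time level, with a uniform bound. Integrating this trace inequality in $y$ gives
\begin{equation}\label{trace}
\Theta_j(r)\le C\fint_{\mathbb K_r}\big(|U_j-V(A)|^2+r^2|\nabla U_j|^2\big)\,dz .
\end{equation}
By Lemma \ref{Lx}(a), we may assume that $|\nabla U_j|^2dz$ converges weakly$^*$ to a Radon measure $\mathfrak m\ge|\nabla U|^2dz$ on $\T^n\times(0,T)$. Fix $\gamma\in(0,1)$. By the standard density estimate for Radon measures, every $z_0$ outside an $\mathcal H^{n-1+\gamma}$-null set satisfies
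$$\mathfrak m(\overline{\mathbb K_r})\le C(z_0)\,r^{n-1+\gamma}\quad\text{for all small }r .$$
At such a point, Poincar\'e's inequality gives $\fint_{\mathbb K_r}|U-(U)_{\mathbb K_r}|^2\le Cr^\gamma$. Summing over dyadic radii, we see that the means converge to some $V(A)$ and that $\fint_{\mathbb K_r}|U-V(A)|^2\le Cr^\gamma$. So \eqref{trace} implies \eqref{Theta}, and $z_0$ is regular. Thus $\mathcal H^{n-1+\gamma}(\Sigma)=0$ for every $\gamma\in(0,1)$.
\end{proof}

\subsection{The Cauchy--Dirichlet problem}
\begin{proof}[Proof of Theorem \ref{T2}]
Take $q=p$, $\Omega'\Subset\Omega$, $I=[t_1,T]$ and $X=C^{0,1/4}(I)$. We regard $U_j$ and $U$ as $X$-valued functions of $x$. The inequality $\|f\|_X\le C\|f\|_{L^2(I)}^{1/4}\|f\|_{W^{1,2}(I)}^{3/4}$, together with \eqref{Ut} and Lemma \ref{Lx}(b), gives
$$\int_{\Omega'}\|U_j-U\|_X^2dx\to0,\qquad\int_{\Omega'}\|U(x+y)-U(x)\|_X^2dx\le C|y|^{\gamma_1/4}.$$
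With $\gamma_0=\gamma_1/16$ and $r_0$ small, the function
$$f(x)=\int_{|y|<r_0}\frac{\|U(x+y)-U(x)\|_X^2}{|y|^{n+2\gamma_0}}\,dy$$
is therefore integrable on $\Omega'$. For $x_0$ outside an $\mathcal H^{n-\gamma_0}$-null set and all small $r$, we have $\int_{K_r(x_0)}f\le C(x_0)r^{n-\gamma_0}$. Consequently
$$\fint_{K_r(x_0)}\fint_{K_r(x_0)}\|U(x)-U(x')\|_X^2\,dx\,dx'\le Cr^{\gamma_0}.$$
Hence the means of $U$ converge in $X$ to some $U^0$, and $\fint_{K_r(x_0)}\|U-U^0\|_X^2\le Cr^{\gamma_0}$. Given \emph{any} $t_0\in(t_1,T)$, define $A$ by $V(A)=U^0(t_0)$. Since $U^0\in X$,
$$\limsup_{j\to\infty}\Theta_j(r)\le n\limsup_{j\to\infty}\fint_{K_r(x_0)}\sup_{|t-t_0|<r^2}|U_j-V(A)|^2dx\le C(r^{\gamma_0}+r).$$
By \eqref{Theta}, $(x_0,t_0)$ is regular. We take $S$ to be the union of the exceptional sets along sequences $\Omega'\uparrow\Omega$ and $t_1\downarrow0$.

Finally let $a=DF$ and $p\ge2$. Let $F_j$ be the potential of $a_j$, with $F_j(0)=F(0)=0$. Then $0\le F_j\le F+|\cdot|^2/(2j)$ and $F_j\to F$ locally uniformly. By the Aubin--Lions lemma, $u_j(t)\to u(t)$ in $L^2$ for all $t>0$. We may therefore pass to the limit in the variational inequalities for $u_j$, using Fatou's lemma. For $v\in g+W^{1,p}_0(\Omega)$ and $0<t_1<t_2$ we get
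$$\tfrac12\|u(t_2)-v\|_2^2+\int_{t_1}^{t_2}\!\!\int_\Omega F(Du)\,dz\le\tfrac12\|u(t_1)-v\|_2^2+(t_2-t_1)\int_\Omega F(Dv)\,dx .$$
These inequalities characterize the gradient flow \cite{Bre}.
\end{proof}

\begin{remark}\label{ex}
Theorem \ref{T1} cannot hold for all $p>1$ when $n\ge5$, because of the familiar lack of smoothing for subcritical exponents. Let $N=1$, $a=a_*$ and $1<p<2-4/n$. Choose $\alpha$ with $1+\frac n2(p-1)<\alpha<\frac n2-1$ and a dense sequence $x_i\in\T^n$. Then
$$u_0=\sum_i2^{-i}\operatorname{dist}(\cdot,x_i)^{-\alpha}\in W^{1,2}(\T^n).$$
The solution satisfies $\|Du(t)\|_2\le\|Du_0\|_2$, and $|a_*(\xi)|\le|\xi|^{p-1}$. Therefore
$$(\phi_\varrho*u)(x_i,t)\ge c_i\varrho^{-\alpha}-Ct\varrho^{-1-\frac n2(p-1)}\to\infty\quad\text{as }\varrho\to0 .$$
So $u(t)$ is nowhere locally bounded, for every $t$, and $\Sigma=\Omega_T$.
\end{remark}

\end{document}
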